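\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}

\numberwithin{equation}{section}

\begin{document}
\title{Rational surfaces with many nodes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $Y$ be a smooth projective rational surface of Picard number $\rho$, in characteristic different from $2$, and suppose that $Y$ carries $k\ge1$ disjoint nodal curves. The index theorem gives $k\le\rho-1$. Dolgachev, Mendes Lopes and Pardini \cite[Theorem 3.3]{DMP} determined the surfaces for which $k$ takes one of its two largest values. If $k=\rho-1$, then $Y$ is the minimal resolution $\F_2$ of the quadric cone. If $k=\rho-2$ and $\rho\ge5$, then $Y$ is ruled, and its reducible fibres are chains of three curves whose ends are the given nodal curves. We give a short proof of this theorem (Theorem \ref{MT} below), in the same generality.

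The original proof attaches a binary code and an abelian cover to the nodal curves. For large $\rho$ it obtains the ruling from the Albanese pencil of the cover. The values $\rho\le10$ need a separate discussion of the possible codes, involving the $l$-adic Lefschetz formula. Over $\mathbb C$, Keum \cite[\S3]{Keum} gave another proof for $k=\rho-1$, which rests on the orbifold Bogomolov--Miyaoka--Yau inequality of Keel and McKernan \cite{KM}. For rational surfaces with $k=\rho-2$ he refers to \cite{DMP}.

The proof below needs none of these tools, nor Mori theory. The Riemann--Roch and index theorems produce a $(-1)$-curve that meets the nodal curves at most twice (Section \ref{adjoint}). The two cases are then proved together by induction on $\rho$ (Section \ref{many}). For $k=\rho-2$, the $(-1)$-curve either gives the ruling or leads to a smaller surface with $k=\rho-1$. For $k=\rho-1\ge 2$, we forget one nodal curve and obtain a ruling from the others. The forgotten curve is then a double cover of $\pp^1$ with three branch points, which is absurd.

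Several ingredients have earlier sources. Calabri, Ciliberto and Mendes Lopes used adjoint systems, the index theorem and the pencil $|C_1+2E+C_2|$ to study even sets of four nodes \cite[Lemmas 2.2 and 4.1]{CCM}; their argument also relies on double covers and on the theorem of \cite{DMP}. The breaking of a moving curve in Proposition \ref{key} is adapted from the classical determination of the minimal rational surfaces \cite[Chapter V]{Be}. The three kinds of $(-1)$-curve allowed by that proposition correspond to familiar extremal contractions of Du Val surfaces (cf.\ \cite[\S9]{Ko}). The computation of the fibres in Lemma \ref{ruling} and the double contraction used in the induction follow the proofs of Theorem 3.3 and Proposition 4.1 of \cite{DMP}. Applying the Hurwitz formula to a horizontal curve is a common device for log del Pezzo surfaces (see e.g.\ \cite{La}). All these steps are proved here.

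\medskip
\paragraph{\bf Notations and conventions}
The ground field is algebraically closed of characteristic $\ne2$, and surfaces are smooth and projective. A \emph{nodal curve} (resp.\ a \emph{$(-1)$-curve}) is a smooth rational curve of self-intersection $-2$ (resp.\ $-1$). We put $\F_e=\pp(\OO_{\pp^1}\oplus\OO_{\pp^1}(e))$ for $e\ge0$. A \emph{ruling} is a morphism onto $\pp^1$ with general fibre $\pp^1$.

Besides Riemann--Roch, adjunction and Castelnuovo's contraction criterion, we use the following textbook facts on a rational surface $Y$ with canonical class $K$ and Picard number $\rho$ (see \cite{Ba}).
\begin{itemize}
\item The group $\Pic(Y)$ is free, with intersection form of signature $(1,\rho-1)$. One has $\chi(\OO_Y)=1$ and $K^2=10-\rho$, and $K$ is not nef.
\item If $\rho=2$, then $Y$ is some $\F_e$. If $\rho\ge3$, then $Y$ contains a $(-1)$-curve.
\item The components of a reducible fibre of a ruling have negative self-intersection, and successive contractions of $(-1)$-curves in the fibres lead to some $\F_e$. Hence a ruling has a section, and $\rho-2=\sum_t(m_t-1)$, where $m_t$ is the number of distinct components of the fibre over $t$.
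\end{itemize}

\section{Nodal curves, adjoint divisors and $(-1)$-curves}\label{adjoint}

From now on $Y$ is a rational surface and $C_1,\dots,C_k$ are disjoint nodal curves on it. By adjunction, $K\cdot C_i=0$. Let $M\subset\Pic(Y)\otimes\Q$ be the orthogonal complement of the $C_i$. Since the $C_i$ span a negative definite subspace of dimension $k$, we have $k\le\rho-1$ and $M$ has signature $(1,\rho-k-1)$. The orthogonal projection of a divisor $D$ to $M$ is
\[
\bar D=D+\tfrac12\sum_i(D\cdot C_i)\,C_i .
\]
For a $(-1)$-curve $E$ we set $s(E)=\sum_i(E\cdot C_i)^2$. Then
\begin{equation}\label{proj}
K\cdot\bar E=-1,\qquad \bar E^2=-1+\tfrac12 s(E).
\end{equation}

We shall also use the following consequence of Riemann--Roch:
\begin{equation}\label{RR}
\text{if $D$ is nef and $K\cdot D<0$, then $\dim|D|\ge1$.}
\end{equation}
Indeed, $D\cdot(K-D)<0$. So $K-D$ is not effective, and $h^0(D)\ge1+\frac12D\cdot(D-K)>1$.

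\begin{prop}\label{key}
If $2\le k\le\rho-2$, then $Y$ contains a $(-1)$-curve $E$ with $s(E)\le2$.
\end{prop}

\begin{proof}
If $A$ is ample, then $2\bar A$ is an integral nef divisor: it has degree zero on the $C_i$ and positive degree on every other irreducible curve. The ample classes span $\Pic(Y)\otimes\Q$ and $\dim M\ge2$, so we can choose $A$ such that $\bar A\notin\Q K$. Since $K$ is not nef, there is a largest integer $m\ge0$ for which $N=2\bar A+mK$ is nef. Thus $N$ is a nonzero nef class, $N\cdot C_i=0$ for all $i$, and $N+K$ is not nef.

We claim that there is an irreducible curve $E$ with
\begin{equation}\label{claim}
(N+K)\cdot E<0,\qquad E^2<0 .
\end{equation}
If $N+K$ is effective, the first inequality implies the second, and the claim follows.

Suppose that $N+K$ is not effective. As $h^2(N+K)=h^0(-N)=0$, Riemann--Roch gives $(N+K)\cdot N\le-2$. In particular $K\cdot N<0$, so $|N|\ne\emptyset$ by \eqref{RR}. Choose a member of $|N|$ with the greatest number of irreducible components, counted with multiplicity; this number is at most $A\cdot N$. Write it as $E+R$, where $R\ge0$ and $E$ is an irreducible curve with $(N+K)\cdot E<0$.

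Assume that $E^2\ge0$, so that $E$ is nef. By adjunction,
\[
R\cdot E=(N+K)\cdot E-(E+K)\cdot E\le-1+2=1 .
\]
Every $C_i$ that meets $E$ is a component of $R$, because $R\cdot C_i=-E\cdot C_i<0$. So at most one $C_i$ meets $E$, and since $k\ge2$ some $C_j$ is disjoint from $E$. Now $K\cdot E<-N\cdot E\le0$, so by \eqref{RR} some $E'\in|E|$ passes through a point of $C_j$. As $E'\cdot C_j=0$, the divisor $E'$ contains $C_j$, and $E'\neq C_j$ because $E'^2\ge0$. Then $E'+R\in|N|$ has more components than $E+R$. This contradiction proves the claim.

A curve $E$ as in \eqref{claim} satisfies $K\cdot E<0$ and $E^2<0$, so it is a $(-1)$-curve. Then $0\le N\cdot E<-K\cdot E=1$, whence $N\cdot\bar E=N\cdot E=0$. Since $N\ne0$ and $N^2\ge0$, the index theorem gives $\bar E^2\le0$. By \eqref{proj}, this means $s(E)\le2$.
\end{proof}

\section{Rational surfaces with $\rho-1$ or $\rho-2$ nodal curves}\label{many}

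We first recall the surfaces that occur in the classification. The \emph{code} of $C_1,\dots,C_k$ is the space of those $x\in\bbF_2^k$ for which $\sum x_iC_i$ vanishes in $\Pic(Y)/2\Pic(Y)$. The code $DE(n)\subset\bbF_2^{2n}$ consists of the vectors $(x_1,x_1,\dots,x_n,x_n)$ with $\sum x_j=0$.

\begin{ex}[{\cite[Example 1]{DMP}}]\label{standard}
Choose $n$ distinct fibres of a ruling of $\F_e$. On each of them blow up a point, and then the point where the two components of the new fibre cross. The resulting surface $Y$ has $\rho=2n+2$, and its reducible fibres are
\[
C_{2j-1}+2E_j+C_{2j},\qquad j=1,\dots,n,
\]
where the $C_i$ are disjoint nodal curves and $E_j$ is a $(-1)$-curve with $E_j\cdot C_{2j-1}=E_j\cdot C_{2j}=1$. The surface $Y$, together with $C_1,\dots,C_{2n}$, is called a \emph{standard example}.

Its code is $DE(n)$. Indeed, intersecting with $E_j$ shows that $x_{2j-1}=x_{2j}$ for every $x$ in the code. Modulo $2\Pic(Y)$, each pair $C_{2j-1}+C_{2j}$ equals the class of a fibre, which is nonzero because there is a section. So a sum of pairs is divisible by $2$ exactly when the number of pairs is even.
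\end{ex}

\begin{lem}\label{ruling}
If $k=\rho-2$ and some $(-1)$-curve $E$ has $s(E)=2$, then $Y$ with the curves $C_1,\dots,C_k$ is a standard example.
\end{lem}

\begin{proof}
After renumbering, $E\cdot C_1=E\cdot C_2=1$ and $E$ misses the other $C_i$. Contract $E$ and then the image of $C_1$. The image of $C_2$ is a smooth rational curve $B$ with $B^2=0$, whose total transform is $F=C_1+2E+C_2$. By \eqref{RR}, $B$ moves in a pencil, which has no base points as $B$ is irreducible and $B^2=0$. Thus $F$ is a fibre of a ruling of $Y$. All the $C_i$ lie in fibres, since $F\cdot C_i=0$.

As $K\cdot F=-2$, each fibre has at least one component that is not among the $C_i$. Since $k=\rho-2=\sum_t(m_t-1)$, each fibre has exactly one. A reducible fibre therefore has the form $aG+\sum b_iC_i$, with $G$ irreducible, $G^2<0$ and $a\,K\cdot G=-2$. Hence $G$ is a $(-1)$-curve and $a=2$. Intersecting the fibre with $C_i$ gives $b_i=G\cdot C_i$, and intersecting it with $G$ then gives $\sum b_i^2=2$. So the fibre is $C_i+2G+C_j$ with $G\cdot C_i=G\cdot C_j=1$. Contracting $G$ and then the image of $C_i$, in every reducible fibre, reverses the construction of Example \ref{standard}.
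\end{proof}

\begin{thm}[Dolgachev--Mendes Lopes--Pardini]\label{MT}
Let $C_1,\dots,C_k$, $k\ge1$, be disjoint nodal curves on a rational surface $Y$ of Picard number $\rho$.
\begin{itemize}
\item[(i)] One has $k\le\rho-1$, with equality exactly when $Y\cong\F_2$.
\item[(ii)] If $k=\rho-2$ and $\rho\ge5$, then $Y$ with the curves $C_i$ is a standard example. Consequently $k=2n$ is even and the code of the $C_i$ is $DE(n)$.
\end{itemize}
\end{thm}

\begin{proof}
We have already seen that $k\le\rho-1$, so $\rho\ge2$. If $\rho=2$, then $k=1$ and $Y=\F_e$. The only negative curve that $\F_e$ can contain is the section of self-intersection $-e$, so $e=2$. We now let $\rho\ge3$ and assume the theorem for all smaller Picard numbers.

We prove (ii) first. Proposition \ref{key} gives a $(-1)$-curve $E$ with $s(E)\le2$. If $s(E)=0$, contracting $E$ gives a surface of Picard number $\rho-1$ with $\rho-2$ disjoint nodal curves. If $s(E)=1$, then $E$ meets a single $C_i$, transversally at one point. Contracting $E$ and then the image of this $C_i$ gives a surface of Picard number $\rho-2$ with $\rho-3$ disjoint nodal curves. As $\rho-2\ge3$, both outcomes contradict (i) for a smaller Picard number. So $s(E)=2$, and Lemma \ref{ruling} applies.

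To prove (i) we must exclude $k=\rho-1$. In that case $M$ is a positive definite line containing $K$. The surface $Y$ contains a $(-1)$-curve, and for every such curve $E$ the formulas \eqref{proj} give $K^2>0$, $\bar E=-K/K^2$ and
\begin{equation}\label{s}
s(E)=2+\frac{2}{K^2}.
\end{equation}
Hence $K^2$ is $1$ or $2$, that is, $\rho$ is $9$ or $8$. We can therefore apply (ii), just proved for this value of $\rho$, to the curves $C_1,\dots,C_{k-1}$. It shows that $\rho$ is even, so $\rho=8$, $K^2=2$ and $k=7$. It also gives a ruling $f\colon Y\to\pp^1$ which, after renumbering, has the three fibres $C_{2j-1}+2E_j+C_{2j}$, $j=1,2,3$.

By \eqref{s} we have $s(E_j)=3$, so $E_j\cdot C_7=1$. Since $C_7$ misses $C_1,\dots,C_6$, each of the three fibres cuts on $C_7$ a single point with multiplicity $2$. Thus $f$ restricts to a map $C_7\to\pp^1$ of degree $2$ with at least three branch points. But $C_7\cong\pp^1$ and the characteristic is not $2$, so by the Hurwitz formula there are only two. This contradiction completes the induction.
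\end{proof}

\begin{remark}
The hypothesis $k\ge1$, implicit in \cite{DMP}, only excludes $Y=\pp^2$ from the equality case of (i), as noted in \cite{Keum}. The proof of (ii) also covers $\rho=4$, $k=2$. There $s(E)=1$ becomes possible, and in that case $Y$ is the blow-up of $\F_2$ at a point off the negative section and at a point infinitely near to it. This agrees with \cite[Remark 3]{DMP}.
\end{remark}

\begin{remark}
The characteristic enters only through the Hurwitz formula in the last step, and a well-known example shows that this use is unavoidable. In characteristic $2$, blow up the seven points of $\pp^2(\bbF_2)$. The seven lines defined over $\bbF_2$ become disjoint nodal curves on a surface with $\rho=8$, and the map $C_7\to\pp^1$ above is inseparable.
\end{remark}

\begin{thebibliography}{DMP}

\bibitem[Ba]{Ba} L.~B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

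\bibitem[Be]{Be} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem[CCM]{CCM} A.~Calabri, C.~Ciliberto, M.~Mendes Lopes, \emph{Even sets of four nodes on rational surfaces}, Math. Res. Lett. \textbf{11} (2004); arXiv:math/0407250.

\bibitem[DMP]{DMP} I.~Dolgachev, M.~Mendes Lopes, R.~Pardini, \emph{Rational surfaces with many nodes}, Compositio Math. \textbf{132} (2002), 349--363; arXiv:math/0011087.

\bibitem[KM]{KM} S.~Keel, J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[Ke]{Keum} J.~Keum, \emph{Projective surfaces with many nodes}, Adv. Stud. Pure Math. \textbf{60} (2010); arXiv:0908.4372.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Real algebraic threefolds III: conic bundles}, arXiv:math/9802053.

\bibitem[La]{La} J.~Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, arXiv:2005.14544.

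\end{thebibliography}

\end{document}
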